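\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SG}{\mathrm{SG}}

\begin{document}
\title{Secure Groupcast: Extra-Entropic Structure from Four Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure groupcast asks how fast a message can be broadcast to $N$ qualified
receivers and hidden from each of $E$ eavesdroppers, when all receivers hold
correlated keys. Sun showed that the joint entropies of the keys determine
neither the capacity nor the minimum broadcast bandwidth. We prove both
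statements with one pair of instances, each made of four planes in a
three-dimensional space. The capacities are separated by a one-time pad and a
converse of three displayed lines. Next, we shorten the proofs of Sun's capacity
results for generic linear keys, using one construction and a duality that
exchanges qualified receivers with eavesdroppers. For $N=E=2$, the argument also
covers the regime that was left open, where the normalized capacity equals $2/3$.
\end{abstract}

\section{Introduction}
The capacity of Shannon's one-time pad system \cite{Shannon} is the entropy of
its key. It is natural to hope for an answer in terms of key entropies when there
are many receivers as well. Secure groupcast \cite{SunShared} is a basic model in
which to test this hope. A transmitter knows the keys of $K=N+E$ receivers and
broadcasts one signal, from which the first $N$ receivers must recover a message
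and each of the other $E$ must learn nothing. The quantities of interest are the
capacity $C$ and the least bandwidth $\beta^*(C)$ at which it is attained.

Our first subject is the main theorem of \cite{SunExtra}: {\em the entropies of
all subsets of the keys determine neither $\beta^*(C)$ nor $C$}. The proof there,
the only one we know of, uses two separate pairs of instances. The pair for
$\beta^*(C)$ is small. Over the binary field it consists of the dyadic and
triadic distributions of James and Crutchfield \cite{JC}. Most of the work goes
into the pair for $C$, which has $15$ basis symbols and $9$ symbols per key. It
takes two vector linear schemes, of rates $6$ and $4$, a bandwidth converse
imported from \cite{SunShared}, and a further converse theorem
\cite[Theorem 5]{SunExtra}.

We observe that the large pair is unnecessary. Giving the small pair one more
eavesdropper already separates the capacities, with $3$ basis symbols and $2$
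symbols per key. One instance then admits a one-time pad. In the other, we bound
how much of the key remains unknown once the signal and the message are given,
and this one bound yields both the bandwidth converse and the rate converse. The
complete proof is in Section \ref{sec:extra} and relies on no earlier result.

Our second subject is {\em the capacity when each key is a generic
$d$-dimensional subspace of an $m$-dimensional space}. In \cite{SunExtra} it is
found for extreme values of $\gamma=m/d$ by four schemes, and for $N=E=2$ outside
the interval $5/3<\gamma<2$ by three more.\footnote{Theorem numbers and open cases
of \cite{SunExtra} refer to its arXiv version. We do not revisit its Theorem 6,
which concerns diagonal key matrices.} Some of those schemes are described there,
informally, as dual to one another. We show that taking orthogonal complements is
an exact duality, in the manner familiar from linear secret sharing \cite{JM}.
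One construction and its dual then replace all seven schemes and fill the missing
interval.

\bigskip
{\it Notation: $[a:b]$ stands for $\{a,\ldots,b\}$, and semicolons stack symbols
into a column. Calligraphic letters are subspaces of $\F_p^m$, and $\perp$ refers
to the standard bilinear form. Entropies are in $p$-ary units.}

\section{Problem Statement}
The model is that of \cite{SunExtra}. Let $p$ be a prime power and let
${\bf s}=(s_1;\ldots;s_m)$ be uniform on $\F_p^m$. Receiver $k\in[1:K]$ has the
key $z_k={\bf H}_k{\bf s}$, where ${\bf H}_k\in\F_p^{d\times m}$ has row space
$\cZ_k$. A scheme uses $L$ independent blocks, and we write $S$, $S_i$, $Z_k$ for
the $L$-block versions of ${\bf s}$, $s_i$, $z_k$. The transmitter knows $S$; any
part of $S$ that the keys do not determine is its private randomness. The message
$W$ is uniform on $\F_p^{L_W}$ and independent of $S$. The broadcast signal
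$X\in\F_p^{L_X}$ must satisfy\footnote{If the right-hand sides are relaxed to
$o(L)$, each converse step below changes by $o(L)$ and the bounds remain valid.
No converse assumes a linear or deterministic encoder.}
\begin{align}
&\mbox{[Correctness]} && H(W\mid X,Z_q)=0, && q\in[1:N], \label{corr}\\
&\mbox{[Security]} && I(W;X,Z_e)=0, && e\in[N+1:K]. \label{sec}
\end{align}
Throughout, $q$ indexes a qualified receiver and $e$ an eavesdropper. The scheme
has rate $R=L_W/L$ and bandwidth $L_X/L$. The capacity $C$ is the supremum of the
rates, and $\beta^*(R)$ is the infimum of the bandwidths of schemes with rate at
least $R$.

\subsection{Preliminary Result}
Two elementary bounds from \cite{SunShared} follow at once from (\ref{corr}) and
(\ref{sec}):
\begin{equation}
L_W=H(W\mid X,Z_e)\le H(Z_q\mid X,Z_e)\le L\,H(z_q\mid z_e),
\qquad L_W=I(W;X\mid Z_q)\le L_X. \label{basic}
\end{equation}

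\section{Extra-Entropic Structure}\label{sec:extra}
The following theorem is \cite[Theorem 2]{SunExtra}, with explicit values added.

\begin{theorem}\label{thm:extra}
Let $N=2$ and $p\ge3$.
\begin{enumerate}
\item[(a)] For $K=3$, there are two instances in which every subset of the keys
has the same entropy and $C=1$, but $\beta^*(C)=1$ in one and $\beta^*(C)=2$ in
the other.
\item[(b)] For $K=4$, there are two instances in which every subset of the keys
has the same entropy, but $C=1$ in one and $C\le 2/3$ in the other.
\end{enumerate}
\end{theorem}

{\it Proof:} Fix $\lambda\in\F_p\setminus\{0,1\}$ and take the keys below. Part
(a) uses the first three columns, and part (b) uses all four.
\[
\begin{array}{lllll}
\SG_A: & z_1=(s_1;s_2), & z_2=(s_1;s_3), & z_3=(s_2;s_3), & z_4=(s_2;\,s_1+s_3);\\
\SG_B: & z_1=(s_1;s_2), & z_2=(s_1;s_3), & z_3=(s_1;\,s_2+s_3), & z_4=(s_1;\,s_2+\lambda s_3).
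\end{array}
\]
In each instance the key spaces are distinct planes of $\F_p^3$. Hence one key
has entropy $2$, while two or more keys determine ${\bf s}$ and have entropy $3$.
So the entropies agree, and (\ref{basic}) gives $C\le1$ and $\beta^*(1)\ge1$ in
all cases.

\medskip
{\it Achievability.} In $\SG_A$, the symbol $s_1$ is known to Receivers 1 and 2
and is independent of each of $z_3$, $z_4$. The one-time pad $X=W+s_1$ shows that
$C=\beta^*(C)=1$, for both $K=3$ and $K=4$.

In $\SG_B$ with $K=3$, send $X=(W+s_2;\,W-s_3)$. Receivers 1 and 2 can decode.
Receiver 3 knows the difference of the two entries, so it learns only $W+s_2$,
and $s_2$ is independent of $z_3$. Thus $C=1$ and $\beta^*(C)\le2$.

\medskip
{\it Converse for $\SG_B$.} Take any scheme, and put $T=(X,S_1)$ and
$\Delta=H(S\mid T,W)$. Every eavesdropper knows $T$, so $H(W\mid T)=L_W$. For
$q=1,2$, the pair $(T,Z_q)$ determines $W$, and therefore
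$H(Z_q\mid T,W)=H(Z_q\mid T)-H(W\mid T)\le L-L_W$. As $(Z_1,Z_2)$ determines $S$,
\begin{equation}
\Delta\le H(Z_1\mid T,W)+H(Z_2\mid T,W)\le 2(L-L_W). \label{residual}
\end{equation}
It follows that
\begin{equation}
L_X\ge I(X;S\mid S_1,W)=2L-\Delta\ge 2L_W, \label{band}
\end{equation}
so $\beta^*(1)\ge2$, which proves (a). When Receiver 4 is present, we also have
\begin{equation}
L_W=H(W\mid X,Z_3)\le H(Z_4\mid X,Z_3)\le H(Z_4\mid T)=H(Z_4\mid T,W)\le\Delta.
\label{chain}
\end{equation}
The two equalities are security against Receivers 3 and 4, respectively. The
first inequality holds because $(X,Z_3,Z_4)$ determines $S$ and hence $W$. The
second holds because $(X,Z_3)$ determines $T$, and the third because $S$
determines $Z_4$. Now (\ref{residual}) and (\ref{chain}) give $3L_W\le2L$, which
proves (b). \hfill\QED

\begin{remark}
The first three columns are the instances $\SG_1,\SG_2$ of \cite{SunExtra}, with
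the same schemes; they need no $\lambda$, so (a) holds over every field. The
pattern of $\SG_B$, a common part together with four pairwise independent keys,
is that of $\SG_4$ in \cite{SunExtra}, and inequality (\ref{band}) is a case of
\cite[Theorem 2]{SunShared}. The pad in $\SG_A$ is the line where two planes
meet, as in Blom's key distribution \cite{Blom}; see also
\cite[Example 1]{SunCompound}. What we add is the pairing of these two small
instances and the direct argument (\ref{residual})--(\ref{chain}).
\end{remark}

\begin{remark}
The theorem does not need the exact capacity of $\SG_B$, but a variant gives exact
values over every field, including $\F_2$. In both instances replace
$s_1,s_2,s_3$ by vectors $u,a,b\in\F_p^3$, and replace $\lambda s_3$ by
${\bf M}b=(b_2;\,b_3;\,b_1+b_2)$. Since ${\bf M}$ and ${\bf M}-{\bf I}$ are
invertible, any two keys still determine $(u,a,b)$. The same proof, with $3L$ in
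place of $L$, gives capacity $3$ for $\SG_A$ and at most $2$ for $\SG_B$. Rate
$2$ is attained by
\[
X=(W_1+a_1;\;W_2+a_2;\;W_1-b_1;\;W_2-b_3).
\]
Indeed, given $z_3$, this signal is equivalent to $(W_1;W_2;W_2)-b$. Given $z_4$,
it is equivalent to $(W_1;W_1;W_2)-b$. In each case $b$ is uniform and independent
of the key.
\end{remark}

\section{Linear Feasibility}
We describe a linear scheme by two nested subspaces. The smaller one is made
public, as in key agreement from linear sources \cite{CZ}, and the rest of the
larger one serves as a pad. Call $\cP\subseteq\cV$ a {\em feasible pair} of rate
$\dim\cV-\dim\cP$ if
\begin{equation}
\cV\subseteq\cP+\cZ_q\ \mbox{ for all }q,\qquad
\cV\cap\cZ_e\subseteq\cP\ \mbox{ for all }e. \label{pair}
\end{equation}
This is a coordinate-free form of the conditions in \cite[Section 4]{SunExtra}.

The rate of a feasible pair is achievable with $L=1$. Let the rows of ${\bf P}$
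be a basis of $\cP$, let the rows of ${\bf G}$ extend it to a basis of $\cV$, and
send $X=({\bf Ps};\,W+{\bf Gs})$. By the first condition, each qualified receiver
can compute ${\bf Gs}$. By the second,
$\cV\cap(\cP+\cZ_e)=\cP+(\cV\cap\cZ_e)=\cP$, so ${\bf Gs}$ is uniform and
independent of $({\bf Ps},z_e)$.

Define the {\em dual instance} to have the spaces $\cZ_e^\perp$ as qualified keys
and the spaces $\cZ_q^\perp$ as eavesdropping keys.

\begin{lemma}\label{lem:dual}
An instance has a feasible pair of rate $r$ if and only if its dual has one.
\end{lemma}

{\it Proof:} Taking complements in (\ref{pair}) gives the equivalent conditions
$\cP^\perp\cap\cZ_q^\perp\subseteq\cV^\perp$ and
$\cP^\perp\subseteq\cV^\perp+\cZ_e^\perp$. They say that
$\cV^\perp\subseteq\cP^\perp$ is feasible for the dual, and the rate is
unchanged. \hfill\QED

\begin{lemma}\label{lem:build}
Let $p>N$, and choose an $r$-dimensional subspace $\cY_q\subseteq\cZ_q$ for each
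$q$. Put $\cV=\sum_q\cY_q$ and $\cP_0=\sum_e(\cV\cap\cZ_e)$. If
$\cP_0\cap\cY_q=0$ for all $q$, then there is a feasible pair of rate $r$.
\end{lemma}

{\it Proof:} Start from $\cP=\cP_0$. While $\dim\cP+r<\dim\cV$, the $N$ spaces
$\cP+\cY_q$ are proper subspaces of $\cV$, so together they contain at most
$N|\cV|/p<|\cV|$ vectors. Adjoin to $\cP$ a vector of $\cV$ outside all of them.
This keeps $\cP\cap\cY_q=0$. At the end, $\cV=\cP\oplus\cY_q$ for all $q$ and
$\cP\supseteq\cP_0$, which gives (\ref{pair}). \hfill\QED

\section{Generic Secure Groupcast}
Now let all entries of the matrices ${\bf H}_k$ be independent and uniform, with
$m=\gamma d\ge d$. As in \cite{SunExtra}, {\em almost surely} means with
probability tending to $1$ as $p\to\infty$, for fixed $N,E,d,m$. The next theorem
is \cite[Theorem 3]{SunExtra}; we prove it in Section \ref{sec:pgeneric}.

\begin{theorem}\label{thm:generic}
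Let $n=\min(N,E)$. Almost surely, $C=d$ if $\gamma\ge n+1$, and $C=m-d$ if
$\gamma\le1+1/n$.
\end{theorem}

\subsection{$N=E=2$ and Spatial Normalization}
The spatial normalized capacity $\overline C(\gamma)$ is the supremum of the
almost surely achievable values of $R/d$, over all $d$ and $m$ with $m/d=\gamma$.

\begin{theorem}\label{thm:22}
Let $N=E=2$ and $c=\min\{d,\ m-d,\ \frac23\max(d,m-d)\}$. Almost surely,
$\lfloor c\rfloor\le C\le c$. Consequently, for rational $\gamma\ge1$,
\[
\overline C(\gamma)=\left\{\begin{array}{ll}
\gamma-1, & 1\le\gamma\le5/3,\\
2/3, & 5/3\le\gamma\le2,\\
2(\gamma-1)/3, & 2\le\gamma\le5/2,\\
1, & \gamma\ge5/2.
\end{array}\right.
\]
\end{theorem}

The second line is the case left open in \cite[Theorem 4]{SunExtra}, and the other
three lines recover that theorem. The proof is in Section \ref{sec:p22}.

\begin{example}
($\gamma=11/6$) Let $m=11$ and $d=6$, so that $c=4$. The dual instance has keys of
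dimension $5$. Take $4$ dimensions from each of its qualified keys, spanning a
space $\cV$ of dimension $8$. Each eavesdropper meets $\cV$ in $8+5-11=2$
dimensions. The two overlaps span $4$ dimensions, which leaves just enough room to
avoid each $\cY_q$. Lemmas \ref{lem:build} and \ref{lem:dual} then give rate $4$
in the original instance.
\end{example}

The converse is the argument of Section \ref{sec:extra}, written for arbitrary
keys.

\begin{lemma}\label{lem:conv}
For $N=E=2$, every scheme satisfies
\[
3R\le H(z_1)+H(z_2)+H(z_1\mid z_3,z_4)+H(z_4\mid z_1,z_2).
\]
\end{lemma}

\begin{remark}
The resulting bound $R\le2d/3$ for $5/3<\gamma<2$ can also be extracted from
\cite[Theorems 1 and 5]{SunExtra}, by conditioning on $\cZ_3\cap\cZ_4$ and reading
the independence hypothesis of Theorem 5 conditionally. Lemma \ref{lem:conv} needs
neither the auxiliary variable nor that hypothesis.
\end{remark}

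\section{Proofs}
A uniform vector lies in a given proper subspace with probability at most $1/p$.
Drawing vectors one at a time therefore shows two things. First, the ${\bf H}_k$
almost surely have rank $d$, so we may take the $\cZ_k$ to be independent uniform
$d$-dimensional subspaces. Second:
\begin{quote}
(G) In a space of dimension $v$, a uniform $a$-dimensional subspace and an
independently chosen $b$-dimensional subspace almost surely have a sum of
dimension $\min(v,a+b)$.
\end{quote}
Taking complements is a bijection from subspaces of dimension $d$ to subspaces of
dimension $m-d$. So the dual of the generic instance with parameters $(N,E,d,m)$
is the generic instance with parameters $(E,N,m-d,m)$. Also, (\ref{basic}) gives
\begin{equation}
C\le H(z_q\mid z_e)\le\min(d,m-d). \label{cut}
\end{equation}

\subsection{Proof of Theorem \ref{thm:generic}: Extreme $\gamma$ Regimes}
\label{sec:pgeneric}
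The converse is (\ref{cut}). For $m\ge(n+1)d$, apply Lemma \ref{lem:build} with
$\cY_q=\cZ_q$. If $n=N$, then $\dim\cV\le Nd$, so by (G) each $\cV\cap\cZ_e$ is
zero and $\cP_0=0$. If $n=E$, then by (G) each $\cZ_q$ meets
$\sum_e\cZ_e\supseteq\cP_0$ only in zero. Either way there is almost surely a
feasible pair of rate $d$.

The condition $\gamma\le1+1/n$ is the same as $m\ge(n+1)(m-d)$. Under it, the dual
instance falls in the case just treated, and Lemma \ref{lem:dual} gives rate
$m-d$. \hfill\QED

\subsection{Proof of Lemma \ref{lem:conv}: Converse}
By (\ref{corr}) and (\ref{sec}),
\begin{align*}
L_W&=H(W\mid X,Z_3)\le H(Z_1,Z_4\mid X,Z_3)\le H(Z_4\mid X)+H(Z_1\mid Z_3,Z_4),\\
H(Z_4\mid X)&=H(Z_4\mid X,W)\le H(Z_4\mid Z_1,Z_2)+H(Z_1\mid X,W)+H(Z_2\mid X,W),\\
H(Z_q\mid X,W)&=H(Z_q\mid X)-H(W\mid X)\le H(Z_q)-L_W,\qquad q=1,2.
\end{align*}
Substitute each line into the one above it and divide by $L$. \hfill\QED

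\subsection{Proof of Theorem \ref{thm:22}: $N=E=2$}\label{sec:p22}
By (G), any two keys almost surely span $\min(m,2d)$ dimensions. Each conditional
entropy in Lemma \ref{lem:conv} is then at most $\max(0,m-2d)$, and so
$3C\le2\max(d,m-d)$. Together with (\ref{cut}), this gives $C\le c$.

We now find a feasible pair of rate $r=\lfloor c\rfloor$. Since $c$ is unchanged
when $d$ is replaced by $m-d$, Lemma \ref{lem:dual} lets us assume $m\ge2d$. Then
$r\le d$ and $3r\le2(m-d)$. Almost surely $\cZ_1\cap\cZ_2=0$. Fix such
$\cZ_1,\cZ_2$ and $r$-dimensional subspaces $\cY_q\subseteq\cZ_q$, so that
$\cV=\cY_1\oplus\cY_2$ has dimension $2r$.

By (G), the overlaps $\cU_e=\cV\cap\cZ_e$, $e=3,4$, almost surely have dimension
$t=\max(0,2r+d-m)$. Given this, they are independent and uniform among the
$t$-dimensional subspaces of $\cV$, because every automorphism of $\cV$ extends to
one of $\F_p^m$, which preserves the law of $\cZ_e$. The inequality $3r\le2(m-d)$
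gives $r+2t\le2r$. Applying (G) twice inside $\cV$, the sum $\cY_q+\cU_3+\cU_4$ is
almost surely direct for $q=1,2$. Lemma \ref{lem:build} now provides the pair.

Finally, $c/d$ depends only on $\gamma$, and $c$ is an integer when $d$ and $m$ are
multiples of $3$. Hence $\overline C(\gamma)=c/d$, which is the stated formula.
\hfill\QED

\section{Conclusion}
Four planes in a three-dimensional space have the same joint entropies whether or
not they share a line, yet a shared line lowers the groupcast capacity and raises
the bandwidth. This is enough to show that both quantities depend on
extra-entropic structure. For generic keys, orthogonal complements turn schemes
for small key spaces into schemes for large ones, and they complete the spatial
normalized capacity for $N=E=2$. We have not determined the capacity in the
intermediate regimes for larger $N$ and $E$, nor the exact value of $C$ for
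$N=E=2$ when $c$ is not an integer.

\end{document}
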